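# A non-topologizable locally finite group, and the scope of Markov's problem on algebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a locally finite group $G$ of cardinality $\aleph_1$ whose only Hausdorff group topology is discrete. Thus an infinite amenable group can be non-topologizable. The set $G\setminus\{1\}$ is unconditionally closed and not algebraic. We also determine the varieties of groups in which all unconditionally closed sets are algebraic: they are exactly the abelian varieties. Finally, we prove that in every linear group all unconditionally closed sets are algebraic.

## 1. Introduction

A subset of a group $G$ is *unconditionally closed* if it is closed in every Hausdorff group topology on $G$. It is *algebraic* if it is an intersection of finite unions of sets $\{x:w(x)=1\}$, where $w$ is a word in $x^{\pm1}$ with coefficients in $G$. The algebraic sets are the closed sets of the *Zariski topology*. Thus $p$ lies in the Zariski closure of $A$ exactly when every finite system of inequations $w_j(x)\ne1$ satisfied by $p$ has a solution in $A$. A group is *topologizable* if it admits a nondiscrete Hausdorff group topology.

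Algebraic sets are unconditionally closed. Markov [11, 12] asked whether the converse holds, and whether every infinite group is topologizable.

### Previous results

Shelah [16] constructed an infinite non-topologizable group under the continuum hypothesis. Hesse [8] and Ol'shanskii [13] gave examples in ZFC. Sipacheva [18] showed that a version of Shelah's group contains a nonalgebraic unconditionally closed set. Hesse's groups also contain such sets (see [15, §1]), as do the ZFC groups of Poór and Rinot [14], which can have cardinality $\aleph_1$.

In the other direction, unconditionally closed sets are algebraic in:

- countable groups (Markov [12]);
- abelian groups (attributed to Perel'man; see [5]) and direct sums of countable groups [5];
- symmetric groups (Banakh, Guran and Protasov [2]);
- free groups (Shakhmatov and Yañez [15]).

Belyaev [3] proved that every countably infinite locally finite group is topologizable.

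These results leave open whether Markov's two questions have positive answers in the classical classes of groups. To my knowledge, no infinite non-topologizable group was known to be amenable. Nor was it known whether unconditionally closed sets are algebraic in locally finite, solvable, nilpotent or linear groups. The nilpotent case is part of Question 12.1 of Dikranjan and Shakhmatov [6].

### New results

All results are proved in ZFC.

**Theorem A.** *Let $C$ be a countable locally finite group and $Z$ a nontrivial finite abelian group. There is a locally finite group $G\ge Z\times C$ of cardinality $\aleph_1$, with $Z$ central, such that:*

1. *For every uncountable $X\subseteq G$ there is a finite subgroup $K$ with $C_G(K)\subseteq (XX^{-1})^{48}$. In particular, $Z\subseteq (XX^{-1})^{48}$.*
2. *$G$ is non-topologizable, and so is each of its uncountable subgroups.*
3. *$G\setminus\{1\}$ is unconditionally closed and not algebraic.*
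4. *Every proper normal subgroup of $G$ is contained in $Z$.*

By Belyaev's theorem, $\aleph_1$ is the least possible cardinality. That theorem is sometimes quoted without its countability hypothesis, for example in the introduction of [9]. Theorem A shows that the hypothesis is necessary.

**Theorem B.** *Every nonabelian variety of groups contains a group of cardinality $\aleph_1$ with a nonalgebraic unconditionally closed subset.*

Together with the known abelian case, this decides Markov's problem on algebraic sets for every variety. In particular, there are counterexamples that are nilpotent of class two. The proof is elementary.

**Theorem C.** *Let $G$ be a subgroup of $\mathrm{GL}_d(\Omega)$, where $\Omega$ is any field. If $p$ lies in the Zariski closure of $A\subseteq G$, in the sense above, then some sequence in $A$ converges to $p$ in some metrizable group topology on $G$. Hence every unconditionally closed subset of $G$ is algebraic.*

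Free groups of every rank are linear, so Theorem C includes the free group case [15].

### Method and quoted results

The outline of the proof of Theorem A is Shelah's [16]: boundedly long products exclude uncountable neighbourhoods, and a form of malnormality excludes countable ones. The use of Todorcevic's functions in place of the continuum hypothesis follows Poór and Rinot [14].

Those constructions amalgamate over malnormal subgroups and allow infinite groups at each step. We need every step to be finite, and malnormality is very restrictive in finite groups. We replace it by a notion of independence in which a finite subgroup is centralized. The resulting small cancellation groups act on square complexes, and Agol's theorem supplies the finite quotients.

Besides Belyaev's theorem and textbook facts, we use the following.

**(SC)** [10, Theorem V.11.2]. Let $\mathcal R$ be a symmetrized subset of an amalgamated free product satisfying $C'(1/10)$. Every nontrivial element of its normal closure has length greater than $\frac7{10}|s|$ for some $s\in\mathcal R$.

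**(Ag)** [1, Theorem 1.1 and Corollary 1.2], building on work of Haglund and Wise. A hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is residually finite.

**(T1)** [19]. There is $\rho:[\omega_1]^2\to\omega$ such that each set $\{\alpha<\beta:\rho(\alpha,\beta)\le n\}$ is finite and, for $\alpha<\gamma<\beta$,
$$\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\gamma,\beta)\},\qquad \rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\gamma,\beta)\}.$$

**(T2)** [19]. There is $\chi:[\omega_1]^2\to\omega$ that takes every value on the pairs from any uncountable set.

Sections 2–4 prove Theorem A. Sections 5 and 6 are independent of them.

## 2. Finite amalgams with a prescribed relation

Let $A,B$ be subgroups of a group, and let $H\le A\cap B$. A *reduced word* is a nonempty product of letters taken alternately from $A\setminus H$ and $B\setminus H$. Write
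$$A\perp_H B$$
if no reduced word of length at most $12$ equals $1$.

This relation is symmetric. It implies that $A\cap B=H$ and that no reduced word of length at most $12$ lies in $H$. It also implies:

**(R)** *A reduced word of length at most $11$ that contains an $A$-letter does not lie in $B$.*

Indeed, remove any $B$-letters from the two ends, and suppose that the remaining word equals $b\in B$. Then $b\notin H$, and appending $b^{-1}$ gives a reduced word of length at most $12$ equal to $1$.

**Lemma 1.** *Let $H\le B_0\le B$, and let $A'$ contain $A$ and $B_0$. If $A\perp_H B_0$ and $A'\perp_{B_0}B$, then $A\perp_H B$.*

*Proof.* Take a reduced word in $A,B$ over $H$ of length at most $12$. If all its $B$-letters lie in $B_0$, it is nontrivial. Otherwise, cut it at the $B$-letters outside $B_0$. Each nonempty remaining segment contains an $A$-letter, so it lies in $A'\setminus B_0$ by (R). Treating these segments as letters gives a reduced word in $A',B$ over $B_0$, which is nontrivial. ∎

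**Definition.** Let $K\le H$. A tuple $\bar u=(u_1,\dots,u_{12})$ is *$K$-independent over $H$* if every $u_i$ centralizes $K$ and
$$v_1h_1v_2\cdots h_{m-1}v_m\notin H$$
whenever $1\le m\le3$, each $v_j$ is one of the symbols $u_i^{\pm1}$, each $h_j\in H$, and the expression has no pinch. A *pinch* is a position $j$ at which $h_j\in K$ and $v_{j+1}$ is the formal inverse of $v_j$.

Independence over $H$ implies independence over any subgroup between $K$ and $H$. It is preserved by conjugating $\bar u,K,H$ simultaneously.

**Lemma 2.** *Suppose $A\perp_H B$, and let $\bar u$ be a tuple in $B$ that is $K$-independent over $H$. Then:*

(i) *$\bar u$ is $K$-independent over $A$;*

(ii) *$\bar u$ is $K$-independent over $g^{-1}Bg$ whenever $g\in A\setminus H$ and $K\le g^{-1}Bg$.*

*Proof.* Let $M$ be $A$ or $g^{-1}Bg$. Each element of $M\setminus H$ is a reduced word of length $1$ or $3$ that begins and ends with an $A$-letter.

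Consider $v_1h_1\cdots v_mh_m$, where $m\le3$, all $h_j\in M$, and there is no pinch at any $j<m$. Cut it at the coefficients outside $H$. By independence over $H$, the remaining nonempty segments lie in $B\setminus H$. Expanding the coefficients outside $H$ gives a reduced word of length at most $3+9=12$. Hence the product is not $1$. ∎

**Proposition 3.** *Let $A,B$ be finite groups with a common subgroup $H$.*

(a) *There is a finite group generated by copies of $A$ and $B$, agreeing on $H$, in which $A\perp_H B$.*

(b) *Suppose also that tuples $\bar a$ in $A$ and $\bar b$ in $B$ are $K$-independent over $H$, and that $h\in C_H(K)$. Then the finite group can be chosen to satisfy*
$$a_1b_1a_2b_2\cdots a_{12}b_{12}=h.$$

*Proof.* It suffices to find a residually finite group with the required properties, because only finitely many reduced words must survive in a finite quotient. For (a), use the virtually free group $A*_HB$.

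For (b), first replace $b_{12}$ by $b_{12}h^{-1}$. This preserves independence: on rewriting an expression in the old symbols, each coefficient between mutually inverse symbols is unchanged or conjugated by $h$. So we may assume $h=1$.

Put $r=a_1b_1\cdots a_{12}b_{12}\in A*_HB$. Let $N$ be its normal closure, and let $\Gamma=(A*_HB)/N$.

*Step 1: small cancellation.* Let $\mathcal R$ be the set of weakly cyclically reduced conjugates of $r^{\pm1}$. Every $s\in\mathcal R$ has the form
$$s=g\,v_1v_2\cdots v_{24}\,g^{-1},$$
where $v_1\cdots v_{24}$ is a cyclic permutation of $r^{\pm1}$, the element $g$ lies in the same factor as $v_1$, and $gv_1\notin H$. For cyclically reduced $s$ this is the conjugacy theorem [10, Theorem IV.2.8], with $g\in H$. Otherwise, apply that theorem after moving the last letter of $s$ to the front. In particular, $|s|$ is $24$ or $25$.

Suppose that $s$ and $s'=g'v'_1\cdots v'_{24}g'^{-1}$ have normal forms with the same first two letters. By the normal form theorem, there is $k\in H$ with
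$$g'v_1'=gv_1k,\qquad v_2^{-1}kv_2'\in H.$$
Independence forces $k\in K$ and $v'_2=v_2$ as symbols. Each symbol occurs just once in $r$ and $r^{-1}$ together, so the two cyclic permutations coincide. Since $k$ commutes with all the $v_j$, we get $g'=gk$ and $s'=s$.

Thus pieces have length at most $2$, and $\mathcal R$ satisfies $C'(1/10)$. By (SC), nontrivial elements of $N$ have length greater than $16$. Therefore $A$ and $B$ embed in $\Gamma$, and $A\perp_H B$ there.

*Step 2: a complex for $\Gamma$.* The group $N$ acts freely on the Bass–Serre tree. The quotient graph has fundamental group $N$, vertex set $\Gamma/A\sqcup\Gamma/B$, and edge set $\Gamma/H$.

Let $r_j$ be the product of the first $j$ letters of $r$. The edges $r_0H,\dots,r_{23}H$ form a closed path $\pi$. The group $K$ fixes $\pi$ pointwise, since it commutes with each $r_j$. For each coset $gK\in\Gamma/K$, attach a $24$-gon along $g\pi$.

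The attaching paths represent the conjugates of $r$, so the resulting complex $Y$ is simply connected. The group $\Gamma$ acts on $Y$ with finite cell stabilizers and finitely many orbits of cells. Hence $Y$ is locally finite, and the action is proper and cocompact.

Consider the link of the vertex $A$. Its vertex set is $A/H$. For each $i$ and each $aK\in A/K$, it has one edge joining $aH$ to $aa_iH$, namely a corner of the polygon indexed by $ar_{2i-2}^{-1}K$. These are all its edges.

An oriented edge of the link is therefore a pair $(aK,v)$, with $v$ one of the symbols $a_i^{\pm1}$. It runs from $aH$ to $avH$, and its reverse is $(avK,v^{-1})$. Along a path $(g_1K,v_1),\dots,(g_mK,v_m)$ we have $g_{j+1}=g_jv_jh_j$ with $h_j\in H$. The path backtracks exactly at the pinches of $v_1h_1\cdots h_{m-1}v_m$, and it is closed exactly when this product lies in $H$.

By independence, the link has no cycle of length at most $3$. The same argument applies at the vertex $B$.

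*Step 3: residual finiteness.* Make each polygon a regular right-angled hyperbolic $24$-gon. Every cycle in a vertex link then has length at least $2\pi$. By the link condition and the Cartan–Hadamard theorem [4, Chapters II.4–II.5], $Y$ is CAT($-1$). Thus $\Gamma$ is hyperbolic.

Now subdivide each polygon into $24$ squares by joining its centre to the midpoints of its sides. The links at the old vertices are unchanged. The links at centres are $24$-cycles, and those at midpoints are complete bipartite graphs. So $Y$, metrized with Euclidean squares, is a CAT(0) square complex. By (Ag), $\Gamma$ is residually finite. ∎

## 3. Construction of the group

### Coherent enumerations

For infinite $\beta<\omega_1$, order the ordinals $\alpha<\beta$ lexicographically by the pairs $(\rho(\alpha,\beta),\alpha)$. Call this order $\prec_\beta$. By (T1), it has type $\omega$.

Call a finite set $D\subseteq\omega_1$ *coherent* if $D\cap\gamma$ is an initial segment of $\prec_\gamma$ for every infinite $\gamma\in D$. If $D$ is coherent, so is $D\cap\delta$ for every ordinal $\delta$.

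**Lemma 4.** *If $D$ is a finite initial segment of $\prec_\beta$, then $D$ and $D\cup\{\beta\}$ are coherent.*

*Proof.* Let $\gamma\in D$ be infinite, let $\alpha\in D\cap\gamma$, and let $\alpha'\prec_\gamma\alpha$. We must show that $\alpha'\in D$.

If $\rho(\alpha',\beta)\le\rho(\gamma,\beta)$, then $\alpha'\prec_\beta\gamma$, and we are done. Otherwise (T1) gives
$$\rho(\gamma,\beta)<\rho(\alpha',\beta)\le\rho(\alpha',\gamma)\le\rho(\alpha,\gamma)\le\rho(\alpha,\beta).$$
If the last three inequalities are all equalities, then $\alpha'<\alpha$. In every case $\alpha'\prec_\beta\alpha$, so $\alpha'\in D$. ∎

### The recursion

The group will be generated by $Z$ and elements $t_\xi$ for $\xi<\omega_1$. Write
$$G(D)=\langle Z,\ t_\xi:\xi\in D\rangle,\qquad G_\beta=G(\{\xi:\xi<\beta\})\quad(\beta\ge\omega).$$
Start with $G_\omega=Z\times C$, where $t_0,t_1,\dots$ enumerate $C$, with repetitions allowed.

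For each infinite $\beta<\omega_1$, fix in advance a list $e_\beta(i)$, $i<\omega$, of all $13$-tuples of formal group words in the elements of $Z$ and the symbols $t_\xi$ with $\xi\le\beta$.

At limit stages, take unions. Suppose that $G_\beta$ has been constructed and is countable and locally finite, with $Z$ central. List the ordinals below $\beta$ as $\alpha_0\prec_\beta\alpha_1\prec_\beta\cdots$. Put
$$D_n=\{\alpha_0,\dots,\alpha_{n-1}\},\qquad H_n=G(D_n).$$
The finite groups $H_n$ increase from $H_0=Z$ to $G_\beta$.

Let $L_0=Z\times\langle t_\beta\rangle$, with $t_\beta$ of order $2$. Given a finite group $L_n=\langle H_n,t_\beta\rangle$, use Proposition 3 to choose a finite group $L_{n+1}=\langle H_{n+1},L_n\rangle$ with
$$H_{n+1}\perp_{H_n}L_n.\tag{1}$$
Make this choice according to the following rule.

> **Rule.** Put $\alpha=\alpha_n$ and $i=\chi(\alpha,\beta)$. Suppose that $\alpha$ is infinite and that:
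>
> - $e_\alpha(i)$ uses only indices in $D_{n+1}$ and evaluates in $H_{n+1}$ to $(\bar a,h)$;
> - $e_\beta(i)$ uses only indices in $D_n\cup\{\beta\}$ and evaluates in $L_n$ to $(\bar b,h)$, with the same $h\in H_n$;
> - for some $K\le H_n$ centralized by $h$, both $\bar a$ and $\bar b$ are $K$-independent over $H_n$.
>
> Then use Proposition 3(b) to impose $a_1b_1\cdots a_{12}b_{12}=h$. Otherwise use Proposition 3(a).

Set $G_{\beta+1}=\bigcup_nL_n$. This group contains $\bigcup_nH_n=G_\beta$. It is countable and locally finite, and $Z$ remains central.

Finally, let $G=\bigcup_{\beta<\omega_1}G_\beta$. This group is locally finite.

### Structure of the group

At stage $\beta$, induction using (1) and Lemma 1 gives $L_n\perp_{H_n}H_m$ for all $m>n$. Hence
$$L_n\perp_{H_n}G_\beta.\tag{2}$$
In particular $t_\beta\notin G_\beta$, so $|G|=\aleph_1$.

Say that $g$ has *level* $\beta$ if $g\in G_{\beta+1}\setminus G_\beta$. Such an element lies in some $L_n\setminus H_n$. By (2) and (R), $gbg^{-1}\notin G_\beta$ for every $b\in G_\beta\setminus H_n$. Consequently,
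$$G_\beta\cap gG_\beta g^{-1}\text{ is finite whenever }g\text{ has level }\beta.\tag{3}$$

**Lemma 5.** *Let $D$ be coherent.*

(a) *For every infinite $\gamma<\omega_1$, we have $G_\gamma\perp_{G(D\cap\gamma)}G(D)$.*

(b) *If $\alpha\notin D$ is infinite and $D\cup\{\alpha\}$ is coherent, then*
$$G\big((D\cap\alpha)\cup\{\alpha\}\big)\perp_{G(D\cap\alpha)}G(D).$$

*Proof.* Both parts are proved by induction on $|D|$.

(a) The case $D\subseteq\gamma$ is trivial. Otherwise put $\beta=\max D\ge\gamma$ and $D'=D\cap\beta$. Induction gives $G_\gamma\perp_{G(D\cap\gamma)}G(D')$. By (2), $G_\beta\perp_{G(D')}G(D)$. Apply Lemma 1 with $A'=G_\beta$.

(b) The case $D\subseteq\alpha$ is trivial. Otherwise put $\beta=\max D>\alpha$ and $D'=D\cap\beta$. The assertion holds for $D'$ by induction. The sets $D'$ and $D'\cup\{\alpha\}$ are consecutive initial segments of $\prec_\beta$, so (1) gives $G(D'\cup\{\alpha\})\perp_{G(D')}G(D)$. Apply Lemma 1 with $A'=G(D'\cup\{\alpha\})$. ∎

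## 4. Proof of Theorem A

The next lemma extracts independent tuples from any uncountable set, using products of length four.

**Lemma 6.** *Let $X\subseteq G$ be uncountable. There are a finite subgroup $K$ and an uncountable set $S$ of infinite countable ordinals such that, for each $\beta\in S$, some tuple $\bar u^\beta$ in $G_{\beta+1}\cap(XX^{-1})^2$ is $K$-independent over $G_\beta$.*

*Moreover, $K\le G_\beta\cap gG_\beta g^{-1}$ for some $\beta$ and some $g\in X$ of level $\beta$.*

*Proof.* The elements of $X$ have uncountably many levels. By Lemma 4, an element of level $\beta$ lies in $G(D)$ for some coherent $D$ with maximum $\beta$.

Apply the $\Delta$-system lemma and thin out recursively. We obtain a finite set $R$ and, for $\xi<\omega_1$, coherent sets $E_\xi$, infinite ordinals $\gamma_\xi$, and elements $g_\xi\in X\cap G(E_\xi)$ of level $\beta_\xi=\max E_\xi$, such that
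$$E_\xi\cap\gamma_\xi=R,\qquad \gamma_\xi\le\beta_\xi,\qquad E_\eta\subseteq\gamma_\xi\quad(\eta<\xi).$$
Put $H=G(R)$ and $A_\xi=G(E_\xi)$. Then $g_\xi\in A_\xi\setminus H$, and Lemma 5(a) gives
$$A_\xi\perp_HG_{\gamma_\xi}.\tag{4}$$

We note a consequence.

$(*)$ *A nonempty product of at most six letters from the sets $A_\xi\setminus H$, in which adjacent letters have different indices, does not lie in $H$.*

To see this, induct on the largest index $\xi$ that occurs. By induction, each maximal run of letters with smaller indices lies in $G_{\gamma_\xi}\setminus H$. Now use (4).

Since $H$ is finite, we may thin out again so that the subgroup $K_0=H\cap g_\xi^{-1}Hg_\xi$ and the map $k\mapsto g_\xi kg_\xi^{-1}$ on $K_0$ do not depend on $\xi$. Let
$$K=g_\xi K_0g_\xi^{-1}=H\cap g_\xi Hg_\xi^{-1}.$$
As $H\le G_{\beta_\xi}$, this subgroup satisfies the last assertion of the lemma.

Put $d_i=g_{2i-1}^{-1}g_{2i}$ for $1\le i\le12$. Each $d_i$ centralizes $K_0$. We claim that $\bar d$ is $K_0$-independent over $H$.

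Take an expression with at most three symbols $d_i^{\pm1}$ and no pinch, and expand it in the $g_j$. At each junction there is a subword $g_qhg_p^{-1}$ with $h\in H$.

- If $p\ne q$, absorb $h$ into the letter $g_q$.
- If $p=q$, the two adjacent symbols are mutually inverse. Hence $h\notin K_0$, and $g_qhg_q^{-1}$ is a single letter of $A_q\setminus H$.

The result is a product as in $(*)$. This proves the claim.

Now fix $\xi>24$, and write $g=g_\xi$, $\beta=\beta_\xi$ and $P=G(E_\xi\cap\beta)$. By (4) and Lemma 2(i), $\bar d$ is $K_0$-independent over $A_\xi$, and hence over $P$.

By Lemma 5(a), $A_\xi\perp_PG_\beta$. Also $g\in A_\xi\setminus P$ and $K_0\le g^{-1}G_\beta g$. By Lemma 2(ii), $\bar d$ is $K_0$-independent over $g^{-1}G_\beta g$.

Thus $\bar u^\beta=g\bar dg^{-1}$ is $K$-independent over $G_\beta$. Its entries $(gg_{2i-1}^{-1})(g_{2i}g^{-1})$ lie in $G_{\beta+1}\cap(XX^{-1})^2$. ∎

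**Proof of A(1).** Take $K$, $S$ and $\bar u^\beta$ from Lemma 6, and fix $h\in C_G(K)$. After discarding countably many ordinals, we have $h\in G_\beta$ for all $\beta\in S$.

Shrinking $S$ to an uncountable subset, we find fixed integers $i,m$ such that the following hold for all $\beta\in S$, where $W_\beta=\{\xi<\beta:\rho(\xi,\beta)\le m\}$:

- $e_\beta(i)$ evaluates to $(\bar u^\beta,h)$;
- $e_\beta(i)$ uses only indices in $W_\beta\cup\{\beta\}$;
- $K\cup\{h\}\subseteq G(W_\beta)$.

We may also arrange that $\rho(\alpha,\beta)>m$ for all $\alpha<\beta$ in $S$. Indeed, make the sets $W_\beta$ a $\Delta$-system and remove its root from $S$. Each $\alpha\in S$ then belongs to at most one $W_\beta$, so an uncountable subset with the required property can be chosen recursively.

By (T2), there are $\alpha<\beta$ in $S$ with $\chi(\alpha,\beta)=i$. Consider the step $n$ of stage $\beta$ at which $\alpha_n=\alpha$. We check that the hypotheses of the Rule held.

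Since $\rho(\alpha,\beta)>m$, we have $W_\beta\subseteq D_n$. For $\xi\in W_\alpha$, (T1) gives $\rho(\xi,\beta)\le\rho(\alpha,\beta)$, so $\xi\prec_\beta\alpha$. Thus $W_\alpha\subseteq D_n\cap\alpha$. The conditions on indices therefore hold, and $K\cup\{h\}\subseteq H_n$.

The tuple $\bar u^\beta$ is $K$-independent over $H_n$, because $H_n\le G_\beta$.

The tuple $\bar u^\alpha$ lies in $G((D_n\cap\alpha)\cup\{\alpha\})$ and is $K$-independent over $G(D_n\cap\alpha)\le G_\alpha$. Both $D_n$ and $D_n\cup\{\alpha\}$ are coherent by Lemma 4. By Lemmas 5(b) and 2(i), $\bar u^\alpha$ is $K$-independent over $H_n$.

The Rule therefore imposed
$$h=u_1^\alpha u_1^\beta\cdots u_{12}^\alpha u_{12}^\beta\in(XX^{-1})^{48}.\qquad∎$$

**Proof of A(2).** Let an uncountable subgroup $M\le G$ carry a Hausdorff group topology. By A(1), $Z\le M$. Fix $z\in Z\setminus\{1\}$, and choose a neighbourhood $U$ of $1$ in $M$ with $z\notin(UU^{-1})^{48}$.

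By A(1), $U$ is countable. Choose $g\in M$ whose level $\beta$ is so large that $U\subseteq G_\beta$. By (3), the neighbourhood $U\cap gUg^{-1}$ is finite. Hence the topology is discrete. ∎

**Proof of A(3).** We use the argument of [18, Lemma 1]. By A(2), $G\setminus\{1\}$ is unconditionally closed. If it were algebraic, it would be a finite union of solution sets of equations. Their coefficients lie in a countably infinite subgroup $M$. Then $M\setminus\{1\}$ would be algebraic in $M$, so $M$ would be non-topologizable. This contradicts Belyaev's theorem. ∎

**Proof of A(4).** Let $N$ be normal in $G$, and let $a\in N\setminus Z$. Put
$$X=\{t_\beta at_\beta^{-1}:\beta\ge\omega,\ a\in G_\beta\}\subseteq N.$$
By (2), $(Z\times\langle t_\beta\rangle)\perp_ZG_\beta$. Hence $g=t_\beta at_\beta^{-1}$ has level $\beta$, and $X$ is uncountable.

For $b\in G_\beta\setminus Z$, the element $gbg^{-1}$ is a reduced word of length $7$, so it is not in $G_\beta$. Thus $G_\beta\cap gG_\beta g^{-1}=Z$.

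The subgroup $K$ that Lemma 6 provides for $X$ is therefore central. The proof of A(1) now gives $G=C_G(K)\subseteq(XX^{-1})^{48}\subseteq N$. ∎

## 5. Varieties: proof of Theorem B

We encode a graph in commutation relations. This device is familiar from constructions of uncountable nilpotent groups [7, 17].

Choose finite sets $F_\beta\subseteq\beta$, for $\beta<\omega_1$, so that every finite subset of $\omega_1$ equals $F_\beta$ for uncountably many $\beta$. Declare $\alpha<\beta$ *adjacent* if $\alpha\notin F_\beta$. An *anticlique* is a set containing no adjacent pair. Each member of an anticlique has only finitely many predecessors in it, so every anticlique is countable.

**Lemma 7.** *Let $A=\{u_\alpha:\alpha<\omega_1\}$ be a subset of a Hausdorff topological group. Let $f(x,y)$ be a word with coefficients in the group such that $f(u_\alpha,u_\beta)=1$ for all adjacent $\alpha<\beta$. If $g\in\overline A\setminus A$ and $f(g,g)\ne1$, then $f(g,u_\gamma)=1$ for all sufficiently large $\gamma$.*

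*Proof.* Choose an open set $U\ni g$ such that $f\ne1$ on $U\times U$. The set $J=\{\alpha:u_\alpha\in U\}$ is an anticlique, so it is countable.

Let $\gamma>\sup J$. Since $g\notin A$ and $F_\gamma$ is finite, $g$ lies in the closure of $\{u_\alpha:\alpha\in J\setminus F_\gamma\}$. All these elements satisfy the closed condition $f(x,u_\gamma)=1$. ∎

Let $\mathfrak V$ be a nonabelian variety. We write $x^s=s^{-1}xs$ and $[x,y]=x^{-1}x^y$.

### Case 1: some group in $\mathfrak V$ has elements $t,s$ with $[t,t^s]\ne1$

Let $P=\langle t,s\rangle$, and let $I$ be the set of finite anticliques, including $\varnothing$. Identify $P$ with the constant functions in $P^I$. Define $u_\alpha\in P^I$ by
$$u_\alpha(J)=\begin{cases}t,&\alpha\in J,\\1,&\alpha\notin J.\end{cases}$$
Put $A=\{u_\alpha:\alpha<\omega_1\}$ and $G=\langle P,A\rangle$. Then $G\in\mathfrak V$ and $|G|=\aleph_1$.

For any finitely many elements of $G$, there is a finite $F\subseteq\omega_1$ such that their values at $J$ depend only on $J\cap F$. We say that $F$ *supports* them. Note also that if $F_\gamma=F$ and $J\subseteq F$ is an anticlique, then $J\cup\{\gamma\}$ is an anticlique.

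Let
$$E=A\cup\{g\in G:[g,g^s]=1\}.$$

*The set $E$ is unconditionally closed.* Fix a Hausdorff group topology. The second set in the union is closed, so suppose that $g\in\overline A\setminus E$. Choose $F$ supporting $g$ and an anticlique $J\subseteq F$ such that $d=g(J)$ satisfies $[d,d^s]\ne1$.

For adjacent $\alpha,\beta$, the functions $u_\alpha,u_\beta$ are never both nontrivial at the same coordinate. So Lemma 7 applies with $f(x,y)=[x,y^s]$. It gives $\gamma$ with $F_\gamma=F$ and $[g,u_\gamma^s]=1$. Evaluating at $J\cup\{\gamma\}$ yields $[d,t^s]=1$. Hence $sds^{-1}\in C_P(t)$.

Every element of $A$ commutes with the constants in $C_P(t)$, and therefore so does $g$. Thus $d$ commutes with $sds^{-1}$. This contradicts $[d,d^s]\ne1$.

*The set $E$ is not algebraic.* The constant $t$ is not in $E$. We show that it lies in the Zariski closure of $A$.

Suppose $w_j(t)\ne1$ for $j=1,\dots,k$, and let $F$ support all the coefficients. Choose anticliques $J_j\subseteq F$ with $w_j(t)(J_j)\ne1$. If $F_\gamma=F$, then for every $j$,
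$$w_j(u_\gamma)(J_j\cup\{\gamma\})=w_j(t)(J_j)\ne1.$$
So $u_\gamma$ satisfies all the inequations.

### Case 2: the identity $[x,x^y]=1$ holds in $\mathfrak V$

Choose a nonabelian group $P=\langle a,b\rangle\in\mathfrak V$. The element $z=[a,b]=a^{-1}a^b=(b^{-1})^ab$ commutes with $a$ and $b$. After factoring out a subgroup of $\langle z\rangle$, we may assume that $z$ has prime order.

Let $Q$ be the free group of rank one in $\mathfrak V$. Let $I$ now be the edge set of our graph. Define $x_\xi\in P^I$ as follows: at the edge $\{\alpha<\beta\}$, put $x_\alpha=a$, $x_\beta=b$, and $x_\xi=1$ for all other $\xi$.

Since $\langle z\rangle^I$ is a vector space over a prime field, there is a homomorphism $\lambda:\langle z\rangle^I\to\langle z\rangle$ that is the identity on each coordinate subgroup. Its kernel is central in $P^I$. Consider the group
$$(P^I/\ker\lambda)\times\bigoplus_{\alpha<\omega_1}Q\ \in\mathfrak V.$$
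Let $u_\alpha=(x_\alpha\ker\lambda,\ q_\alpha)$, where $q_\alpha$ generates the $\alpha$th copy of $Q$. Put $A=\{u_\alpha:\alpha<\omega_1\}$ and $G=\langle A\rangle$. Then $|G|=\aleph_1$.

There is a single element $\zeta\ne1$ such that, for $\alpha<\beta$,
$$[u_\alpha,u_\beta]=\begin{cases}\zeta,&\alpha,\beta\text{ adjacent},\\1,&\text{otherwise.}\end{cases}$$
For finite $F$, put $M_F=\langle u_\alpha:\alpha\in F\rangle$. If $F_\gamma=F$, then
$$\langle M_F,u_\gamma\rangle=M_F\times\langle u_\gamma\rangle.\tag{5}$$
Indeed, the two subgroups commute. If $u_\gamma^n\in M_F$, then $q_\gamma^n=1$, so $x^n=1$ is an identity of $\mathfrak V$, and $u_\gamma^n=1$.

*The set $A$ is unconditionally closed.* Put $f(x,y)=[x,y]\zeta^{-1}$. Every $g\in G$ satisfies $f(g,g)\ne1$. By (5), it also satisfies $f(g,u_\gamma)\ne1$ for uncountably many $\gamma$. By Lemma 7, $\overline A=A$ in every Hausdorff group topology.

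*The set $A$ is not algebraic.* Suppose $w_j(1)\ne1$ for finitely many words with coefficients in $M_F$. Choose $\gamma$ with $F_\gamma=F$. The projection onto $M_F$ in (5) sends $w_j(u_\gamma)$ to $w_j(1)$, so $w_j(u_\gamma)\ne1$ for all $j$. Thus $1$ lies in the Zariski closure of $A$, although $1\notin A$.

This proves Theorem B. ∎

Taking $P=S_3\cong\mathrm{GL}_2(\mathbb F_2)$ in Case 1 gives a residually finite metabelian counterexample inside $\mathrm{GL}_2(\mathbb F_2^{\,I})$. So the field in Theorem C cannot be replaced by an arbitrary commutative ring.

## 6. Linear groups: proof of Theorem C

We adapt Markov's construction for countable groups [12]. That construction exhausts the group by finite sets. We use sets that may be uncountable, but whose equations of bounded length have only finitely many solution sets in $A$.

Translating, assume that $p=1$.

**Reduction to countable $A$.** For each $n$, the polynomials of degree at most $n$ in the matrix entries form a finite-dimensional space. Hence there is a finite subset of $A$ such that any such polynomial vanishing on it vanishes on $A$. Let $A_0$ be the union of these finite sets.

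A finite union of solution sets of group equations is defined in $G$ by polynomial equations, after clearing determinants. So if it contains $A_0$, it contains $A$. Thus $1$ lies in the Zariski closure of $A_0$, and we may assume that $A$ is countable.

**An exhaustion of $G$.** Let $k$ be a countable subfield containing all entries of elements of $A$. Enlarge $\Omega$ so that it is algebraically closed and has an infinite transcendence basis $T$ over $k$.

List the nonzero polynomials in $k[Y,X_1,X_2,\dots]$ as $f_1,f_2,\dots$. Let $\Omega_n$ consist of the roots of all polynomials $f_j(Y,\tau_1,\tau_2,\dots)$, where $j\le n$ and the $\tau_i$ are distinct elements of $T$. Each of these polynomials in $Y$ is nonzero. The sets $\Omega_n$ increase to $\Omega$.

For fixed $m,n$, the set $\Omega_n^m$ meets only finitely many orbits of $\mathrm{Aut}(\Omega/k)$. Indeed, the polynomials witnessing that an $m$-tuple lies in $\Omega_n^m$ involve a bounded number of elements of $T$. A permutation of $T$ moves these into a fixed finite set, and it extends to an automorphism of $\Omega$ over $k$. The image of the tuple then consists of roots of a fixed finite family of nonzero polynomials.

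Let $S_n$ be the set of $g\in G$ such that all entries of $g$ and $g^{-1}$ lie in $\Omega_n$. These symmetric sets increase to $G$. The *length* of a word is its number of factors, counting both variables and coefficients.

**Claim.** *For all $n,\ell$ there is $a\in A$ such that $w(1)\ne1$ implies $w(a)\ne1$ for every word $w$ of length at most $\ell$ with coefficients in $S_n$.*

Automorphisms over $k$ fix $A$ pointwise. Hence $\{a\in A:w(a)=1\}$ depends only on the shape of $w$ and on the orbit of the tuple of entries of its coefficients. Only finitely many such sets therefore arise from the words in question with $w(1)\ne1$. They do not cover $A$, because $1$ lies in the Zariski closure of $A$. This proves the claim.

**The topology.** Using the claim, choose $a_1,a_2,\ldots\in A$ recursively so that
$$w(1)\ne1\ \Longrightarrow\ w(a_m)\ne1\tag{6}$$
for all words of length at most $3^m+1$ with coefficients in $S_m\cup\{a_j^{\pm1}:j<m\}$.

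For $m\ge0$, define sets $U_{n,m}$ by downward recursion on $n$. Start with $U_{m+1,m}=\{1\}$, and for $1\le n\le m$ put
$$U_{n,m}=\{a_n^{\pm1}\}\ \cup\ U_{n+1,m}U_{n+1,m}\ \cup\ \bigcup_{s\in S_n}sU_{n+1,m}s^{-1}.$$
These sets are symmetric, contain $1$, and increase with $m$. The sets $U_n=\bigcup_{m\ge n}U_{n,m}$ therefore satisfy
$$U_{n+1}^2\subseteq U_n,\qquad sU_{n+1}s^{-1}\subseteq U_n\quad(s\in S_n).$$
So they form a neighbourhood base at $1$ for a group topology. In this topology $a_m\to1$, since $a_m\in U_m$.

It remains to show that the topology is Hausdorff. By downward induction on $n\le m$, every element of $U_{n,m}$ has the form $w(a_m)$, where:

- $w$ has length at most $3^{m-n}$;
- the coefficients of $w$ lie in $S_m\cup\{a_j^{\pm1}:j<m\}$;
- $w(1)\in U_{n,m-1}$.

Let $1\ne g\in S_n$. Then $g\notin U_{n,n-1}=\{1\}$. Suppose $m\ge n$ and $g\notin U_{n,m-1}$. For each word $w$ as above we have $w(1)g^{-1}\ne1$, so (6) gives $w(a_m)g^{-1}\ne1$. Hence $g\notin U_{n,m}$.

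By induction, $g\notin U_n$. Thus $\bigcap_nU_n=\{1\}$. The topology is Hausdorff and first countable, hence metrizable.

In particular, an unconditionally closed subset of $G$ contains every point of its Zariski closure, so it is algebraic. ∎

## References

1. I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013), 1045–1087.
2. T. Banakh, I. Guran, I. Protasov, *Algebraically determined topologies on permutation groups*, arXiv:1201.0087.
3. V. V. Belyaev, *Topologization of countable locally finite groups*, Algebra i Logika 34 (1995), 613–618.
4. M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
5. D. Dikranjan, D. Shakhmatov, *Reflection principle characterizing groups in which unconditionally closed sets are algebraic*, arXiv:math/0703304.
6. D. Dikranjan, D. Shakhmatov, *The Markov–Zariski topology of an abelian group*, arXiv:1005.1149.
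7. A. Ehrenfeucht, V. Faber, *Do infinite nilpotent groups always have equipotent Abelian subgroups?*, Indag. Math. 34 (1972).
8. G. Hesse, *Zur Topologisierbarkeit von Gruppen*, Dissertation, Universität Hannover, 1979.
9. A. A. Klyachko, A. Yu. Olshanskii, D. V. Osin, *On topologizable and non-topologizable groups*, Topology Appl. 160 (2013), 2104–2120.
10. R. C. Lyndon, P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
11. A. A. Markov, *On free topological groups*, Izv. Akad. Nauk SSSR Ser. Mat. 9 (1945), 3–64.
12. A. A. Markov, *On unconditionally closed sets*, Mat. Sb. 18(60) (1946).
13. A. Yu. Ol'shanskii, *A remark on a countable nontopologized group*, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1980), no. 3, 103.
14. M. Poór, A. Rinot, *A Shelah group in ZFC*, arXiv:2305.11155.
15. D. Shakhmatov, V. H. Yañez, *Markov's problem for free groups*, arXiv:2111.15277.
16. S. Shelah, *On a problem of Kurosh, Jónsson groups, and applications*, in Word Problems II, North-Holland, 1980, 373–394.
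17. S. Shelah, J. Steprāns, *Extraspecial p-groups*, Ann. Pure Appl. Logic 34 (1987).
18. O. V. Sipacheva, *Consistent solution of Markov's problem about algebraic sets*, arXiv:math/0605558.
19. S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
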